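\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\Wout}{W^{\mathrm{out}}}

\title{Euclidean Shortest Paths with $k$ Obstacle Violations\\ in $O(kn\log^2 n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest paths among pairwise disjoint convex polygonal obstacles in the plane when a path may pass through up to $k$ of the obstacles. Hershberger, Kumar, and Suri [ESA 2017] solved the problem in $O(k^2n\log n)$ time, where $n$ is the number of obstacle vertices. They also showed that the corresponding shortest path map has worst-case size $\Theta(kn)$, which left a gap of a factor $k\log n$. We give a deterministic algorithm that runs in $O(kn\log^2 n)$ time. For a source point $s$, it builds a data structure that, given any point $t$ and any $j\le k$, returns the length of a shortest $s$-$t$ path with at most $j$ violations in $O(\log n)$ time, and the path itself in constant time per edge. The algorithm also handles $h$ obstacles with arbitrary positive costs and a budget $C$. In $O(\frac{nh}{\epsilon}\log^2\frac{n}{\epsilon})$ time it finds a path of cost at most $(1+\epsilon)C$ that is no longer than any path of cost at most $C$. This improves the approximation scheme of Agarwal, Kumar, Sintos, and Suri [SWAT 2018].
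\end{abstract}

\section{Introduction}

We are given a set $\calP$ of $h$ pairwise disjoint convex polygons, called obstacles, that have $n$ vertices altogether. A path {\em violates} an obstacle if it meets the interior of the obstacle. For two points $s$ and $t$ and an integer $k\le h$, we want a shortest path from $s$ to $t$ that violates at most $k$ obstacles. Equivalently, we want to choose $k$ obstacles whose removal brings $s$ and $t$ as close as possible.

The case $k=0$ is well understood. Hershberger and Suri~\cite{HS} solved it in $O(n\log n)$ time, and Wang's algorithm~\cite{Wang} combined with Chan's triangulation~\cite{Chan} takes $O(n+h\log h)$ time. These results do not need convexity.

For larger $k$ there are two known approaches. The first searches a graph with one node for each vertex and each number of violations. This graph can have $\Theta(kn^2)$ edges. The second, due to Hershberger, Kumar, and Suri~\cite{HKS}, constructs the {\em shortest $k$-path map} of $s$, a planar subdivision that answers distance queries from $s$ in $O(\log n)$ time. They proved that the map has worst-case size $\Theta(kn)$, and computed it in $O(k^2n\log n)$ time. Their algorithm stacks copies of the plane like the floors of a garage, so that a path climbs one floor at each violation; a similar device appears in Eriksson-Bique et al.~\cite{EB}. It builds a map on every floor. The map for $j$ violations can have size $\Theta(jn)$, so building all the maps cannot avoid a quadratic dependence on $k$. To our knowledge no better bound has been published. In particular, both approaches take at least cubic time when $k=\Theta(n)$.

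Agarwal, Kumar, Sintos, and Suri~\cite{AKSS} considered the version in which each obstacle has a positive cost and the violated obstacles may cost at most $C$ in total. They proved that it is NP-hard. They also gave an $O(\frac{nh}{\epsilon^2}\log n\log\frac{n}{\epsilon})$ time algorithm whose path exceeds both the budget and the optimal length by a factor of at most $1+\epsilon$. Other variants concern paths that may leave a simple polygon~\cite{MNPRS}, and the existence of a path with $k$ violations among overlapping obstacles~\cite{EL}.

\subsection{Our result}

We solve the problem in $O(kn\log^2 n)$ time. This is faster than~\cite{HKS} whenever $k=\omega(\log n)$, and it is nearly quadratic when $k=\Theta(n)$. The algorithm finds the distance from $s$ to every vertex for every number $j\le k$ of violations. There are $\Theta(kn)$ such distances, so the running time is within a factor $O(\log^2 n)$ of the output size. We do not construct the shortest $k$-path map as an explicit subdivision. We build a data structure of size $O(kn\log n)$ that answers the same queries in the same time, for all $j\le k$ at once. The algorithm works for positive integer costs, and rounding then gives the result for real costs stated in the abstract.

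\paragraph{Moving a wavefront as a whole.}
We keep the floors of~\cite{HKS} and divide each floor into the same $O(n)$ trapezoids. The paths that cross a side of a trapezoid form a {\em wavefront}, which is stored in a persistent search tree as in~\cite{HS}. When a wavefront crosses a trapezoid, we reuse its tree and pay only for the pieces that appear or disappear. Only $O(kn)$ pieces ever appear.

\paragraph{Finding the pieces that disappear.}
Following Hershberger, Suri, and Y{\i}ld{\i}z~\cite{HSY} and Wang~\cite{Wang}, we store with each piece the point at which its neighbors eliminate it. In those algorithms, the points inside an axis-parallel cell are found from extreme coordinates kept in the tree. Pieces that hit an obstacle can be handled one at a time, because they end there. Our pieces survive such a hit and may cross $\Theta(k)$ edges of arbitrary slopes, and this is the main difficulty. We resolve it by locating each stored point in the trapezoidal decomposition and keeping a table of size $O(\log n)$ at each tree node. The table lets us certify in constant time that a whole subtree survives.

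\paragraph{Paths within a floor.}
Two sweeps move all wavefronts across a floor, but they capture only $x$-monotone paths. We therefore process each floor twice. A trial run provides initial weights for one call to the algorithm of~\cite{HS}, which gives the exact distances to the vertices. The real run then uses the vertices as sources. The work of the trial run is charged to the real run.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:wave} defines wavefronts and their representation, and Section~\ref{sec:prop} moves a wavefront across a trapezoid. Section~\ref{sec:main} gives the algorithm, its analysis, and the final statements.

\section{Preliminaries}\label{sec:pre}

From now on each obstacle $P$ has a positive integer cost $\cost(P)$, the budget is an integer $k\ge1$, and $N=(k+1)n$. The {\em cost} of a path is the total cost of the obstacles it violates. The free space $\calF$ consists of the points that are not interior to any obstacle, and $s$ lies in the interior of $\calF$. Let $V$ consist of $s$ and the obstacle vertices. We write $|pq|$ for Euclidean distance, $d(p,q)$ for shortest path distance in $\calF$, and $d_j(t)$ for the length of a shortest path from $s$ to $t$ of cost at most $j$. The last definition also applies when $t$ is inside an obstacle.

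We rotate the plane so that the points of $V$ have distinct $x$-coordinates; no other general position assumption is made. We enclose $V$ in the interior of an axis-parallel box, which may be arbitrarily large, and consider only targets in the box. The model is the real RAM in which roots of constant-degree polynomials take constant time. Thus any semialgebraic problem of constant size takes constant time.

\begin{observation}\label{obs:shape}
If $d_j(t)$ is finite, then it is attained. Every path attaining it is polygonal and turns only at points of $V$. If such a path is divided into edges at the points of $V$, then its cost is the sum of the costs of its edges.
\end{observation}
\begin{proof}
There are finitely many sets of obstacles to remove, and an optimal path is a shortest path among the obstacles it does not violate. This gives the first two statements. A violated obstacle $P$ is convex and disjoint from the others, so the path meets $P$ in a single segment. The relative interior of this segment is interior to $P$ and contains no point of $V$. Hence exactly one edge violates $P$.
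\end{proof}

We use the algorithm of Hershberger and Suri in its version for multiple sources with release times, which is among the extensions given at the end of~\cite{HS}.

\begin{lemma}[\cite{HS}]\label{lem:hs}
Given weights $\omega(u)\in[0,\infty]$ for $u\in V$, the values $\min_{u\in V}\{\omega(u)+d(u,v)\}$ for all $v\in V$ can be computed in $O(n\log n)$ time and space.
\end{lemma}

The {\em transform} of a continuous function $f$ on a compact set $X$ is
\[
\hat f(q)=\min_{p\in X}\{f(p)+|pq|\}.
\]
It is $1$-Lipschitz on the plane. We need the following standard Monge property.

\begin{observation}\label{obs:monge}
Let $f$ and $f'$ be defined on $X$ and $X'$, and let $Y$ be a directed curve. Suppose that $|pt|+|p't'|\le|pt'|+|p't|$ whenever $p\in X$, $p'\in X'$, and $t$ precedes $t'$ on $Y$. Then $\hat f-\hat f'$ is nondecreasing along $Y$.
\end{observation}
\begin{proof}
Let $p$ attain $\hat f(t')$ and let $p'$ attain $\hat f'(t)$. Then
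$\hat f(t)+\hat f'(t')\le f(p)+|pt|+f'(p')+|p't'|\le\hat f(t')+\hat f'(t)$.
\end{proof}

The hypothesis holds when $p',p,t,t'$ lie in this cyclic order on the boundary of a convex set. It also holds when all four points lie on a line with $p\le p'$ and $t\le t'$.

\paragraph{Trapezoids and labels.}
From each point of $V$, draw vertical segments upward and downward, also inside obstacles, until they hit an obstacle edge or the box. This divides the box into $O(n)$ closed trapezoids, some of which may be triangles. A trapezoid is either {\em free} or contained in an obstacle. Its sides are called top, bottom, west, and east. A {\em door} is a common boundary segment of two trapezoids; the door through $s$ is cut in two at $s$. There are $O(n)$ doors. A vertical door joins two free trapezoids or two trapezoids of the same obstacle. Every other door lies on an obstacle edge.

The relation ``above'' is acyclic for interior-disjoint convex sets~\cite{GY}. Sorting the trapezoids topologically across the nonvertical doors thus gives each trapezoid $\Delta$ a distinct {\em label} $\lambda(\Delta)$, such that labels increase upward along every vertical line that avoids $V$. The decomposition, the labels, and a point location structure~\cite{Kirk} take $O(n\log n)$ time to build.

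\paragraph{Slabs.}
The $x$-coordinates of $V$ and of the corners of the box cut the $x$-axis into intervals, each including its west end but not its east end. Build a complete binary tree on these intervals, as in a segment tree. Each node defines a vertical {\em slab}. If $\Delta$ has $x$-range $[x_1,x_2]$, then the strip $x_1\le x<x_2$ is the union of $O(\log n)$ maximal slabs. These slabs and the two {\em outer} halfplanes $x<x_1$ and $x\ge x_2$ form the {\em slab partition} of $\Delta$. The member of the partition that contains a given leaf interval can be found in $O(1)$ time by two lowest common ancestor queries.

\section{Wavefronts}\label{sec:wave}

\subsection{Basic concepts}

Let $e$ be a segment on a line $\ell$, and let $H$ be one of the open halfplanes bounded by $\ell$. Points of $H$ are {\em in front of} $\ell$, and points of the other open halfplane are {\em behind} it. The {\em height} of a point of $H$ is its distance from $\ell$. The words ``left'' and ``right'' refer to an observer on $e$ who looks into $H$.

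A {\em wavefront} on $e$, facing $H$, is a continuous function $f$ on $e$ that consists of finitely many {\em pieces}. A piece $b$ is a maximal interval $I_b$ of positive length on which $f$ equals
\[
\varphi_b(p)=w_b+|u_bp|.
\]
The point $u_b$ with weight $w_b$ is the {\em site} of $b$. Two kinds of pieces are allowed. For a {\em curved} piece, $u_b$ is behind $\ell$. For a {\em flat} piece, $f$ has slope $1$ or $-1$ on $I_b$, and $u_b$ is the endpoint of $I_b$ with the smaller value. Every such function is $1$-Lipschitz. We also allow the empty wavefront $f\equiv\infty$, on which all operations are trivial.

Let $\psi_b$ be the transform of the restriction of $f$ to $I_b$. Then $\hat f=\min_b\psi_b$ and $\psi_b\ge\varphi_b$. For a flat piece, $\psi_b=\varphi_b$. The {\em rays} of a curved piece $b$ are the rays from $u_b$ through $I_b$. A point $q\in H$ satisfies $\psi_b(q)=\varphi_b(q)$ exactly when it lies on one of these rays. Otherwise $\psi_b(q)$ is attained at an endpoint of $I_b$.

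The endpoints of the pieces are {\em breakpoints}. A breakpoint $p$ is {\em good} if it has a curved piece $a$ on its left and a curved piece $b$ on its right, and the left derivative of $f$ at $p$ is at least the right derivative. The last condition says that $u_a$ lies on or to the left of the directed line from $u_b$ to $p$. All other breakpoints, including the endpoints of $e$, are {\em bad}. A piece is {\em inner} if both of its breakpoints are good.

A good breakpoint is determined by the two sites and $\ell$. Indeed, $u_a\ne u_b$, because the sites differ and have the same value at $p$. The sign of the derivative of $\varphi_a-\varphi_b$ at a point of $\ell$ depends only on which side of the line $u_au_b$ the point lies. Hence the derivative is nonnegative on a connected part of $\ell$, the difference is strictly increasing there, and $p$ is its only zero there.

\subsection{Witnesses}

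Let $b$ be an inner piece with left neighbor $a$ and right neighbor $c$. Define the open set
\[
C_b=\{y\in H:\ \psi_b(y)<\min\{\psi_a(y),\psi_c(y)\}\}.
\]

\begin{observation}\label{obs:star}
$C_b$ is not empty. Every $y\in C_b$ lies on a ray of $b$ through an interior point $p$ of $I_b$, and $\overline{py}\setminus\{p\}\subseteq C_b$.
\end{observation}
\begin{proof}
The slope of $f$ on $I_b$ is strictly between $-1$ and $1$. So $\psi_b<\min\{\psi_a,\psi_c\}$ at interior points of $I_b$, and also at nearby points of $H$. If $\psi_b(y)$ were attained at an endpoint of $I_b$, then the neighbor sharing that endpoint would do at least as well at $y$. Thus it is attained at an interior point $p$. As we move from $y$ toward $p$, the function $\psi_b$ decreases at rate $1$, while $\psi_a$ and $\psi_c$ decrease at rate at most $1$.
\end{proof}

A {\em witness} of $b$ is a point $q_b\in H$ in the closure of $C_b$ that lies outside the box or satisfies the following condition.
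\begin{quote}
$(\ast)$ We have $\varphi_a(q_b)\le\varphi_b(q_b)$ and $\varphi_c(q_b)\le\varphi_b(q_b)$. Moreover, $u_a$ lies on or to the left of the directed line from $u_b$ to $q_b$, and $u_c$ lies on or to the right of it.
\end{quote}
Condition $(\ast)$ involves only $q_b$ and the three sites, so it is not affected when the wavefront moves. A witness lies on a ray of $b$. Let $p_b\in I_b$ be the point where this ray crosses $\ell$. We call $\overline{p_bq_b}$ the {\em witness segment} of $b$.

\begin{lemma}\label{lem:exist}
Every inner piece has a witness, and one can be computed in $O(1)$ time.
\end{lemma}
\begin{proof}
If $C_b$ has points of arbitrarily large height, take one outside the box. Otherwise let $\eta^*$ be the supremum of the heights in $C_b$. On each line of height $0<\eta<\eta^*$, Observations~\ref{obs:monge} and~\ref{obs:star} show that $C_b$ is a nonempty bounded interval, with $\psi_a=\psi_b$ at its left end and $\psi_c=\psi_b$ at its right end. Choose heights tending to $\eta^*$ for which the two ends converge, to points $q$ and $q'$.

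Suppose that $q\ne q'$. At points strictly between them, $\psi_b$ is attained in the interior of $I_b$. The inequality used in Observation~\ref{obs:monge} is then strict, so $\psi_a-\psi_b$ is strictly increasing and $\psi_c-\psi_b$ is strictly decreasing between $q$ and $q'$. Hence the midpoint of $\overline{qq'}$ belongs to the open set $C_b$, contrary to the choice of $\eta^*$. Therefore $q=q'$, and
\[
\psi_a(q)=\psi_c(q)=\psi_b(q)=\varphi_b(q).
\]

We check $(\ast)$ for $a$; the argument for $c$ is symmetric. First, $\varphi_a(q)\le\psi_a(q)=\varphi_b(q)$. Next, let $p\in I_a$ attain $\psi_a(q)$. If $p$ is the breakpoint between $a$ and $b$, then $q$ lies on the ray of $b$ through $p$, and the claim on $u_a$ holds because $p$ is good. Otherwise $\varphi_a(p)+|pq|$ has a nonnegative derivative at $p$, so $u_a$ lies on or to the left of the directed line from $p$ to $q$. Behind $\ell$, this line is to the left of the line from $u_b$ to $q$. The claim follows.

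Finally, the set of witnesses is semialgebraic of constant complexity, so a witness can be found in $O(1)$ time.
\end{proof}

\begin{lemma}\label{lem:order}
Let $b$ and $c$ be consecutive inner pieces. Let $K\subseteq H\cup\ell$ be a convex polygon with a side on $\ell$ that contains $p_b$ and $p_c$, and suppose that $q_b,q_c\notin K$. Traverse the rest of the boundary of $K$ from the left end of that side to its right end. Then the witness segment of $b$ leaves $K$ no later than that of $c$.
\end{lemma}
\begin{proof}
Consider a line in $H$ parallel to $\ell$ and lower than both witnesses. By Observation~\ref{obs:star}, the point of $\overline{p_bq_b}$ on this line is a limit of points of $C_b$ on the line, and the same holds for $c$. Along the line, $\psi_b-\psi_c$ is nondecreasing, negative on $C_b$, and positive on $C_c$. So the segment of $b$ is not strictly to the right of the segment of $c$ at this height. If the segments left $K$ in the wrong order, they would meet at a point of $K$. Both continue beyond that point, and there the segment of $b$ would be strictly to the right.
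\end{proof}

\subsection{The data structure}\label{sec:ds}

We store the pieces of a wavefront in order at the leaves of a balanced binary tree that supports split and concatenate. The tree is made persistent by path copying~\cite{DSST}. The leaf of a piece stores its site, and its witness if the piece is inner. For each of its two breakpoints, the leaf stores the position if the breakpoint is bad, and the neighboring site if it is good. Given $\ell$, we obtain $I_b$ and $\psi_b$ from the leaf in $O(1)$ time. Since positions of good breakpoints are not stored, the same leaf can serve on many lines.

A witness $q_b$ is {\em eastbound} if its $x$-coordinate is at least that of $u_b$, and {\em westbound} otherwise. When a witness is computed, we find the leaf slab and the trapezoid that contain it. The witness takes the label of this trapezoid. Witnesses outside the box take the label $+\infty$ if they are above the box, and $-\infty$ otherwise. Ties are broken by moving $q_b$ infinitesimally toward $u_b$, then east by a much smaller amount, and then up by a still smaller amount. All statements about the slab or label of a witness refer to this convention. It has the following consequence: if the wavefront lies on a side of $\Delta$ and faces into $\Delta$, then $q_b\in\Delta$ if and only if $q_b$ has label $\lambda(\Delta)$.

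Each node stores the first and last leaves of its subtree, whether all its pieces are inner, and a {\em table}. For each level of the slab tree, the table records
\begin{itemize}
\item the westmost slab of that level that contains an eastbound witness of the subtree, with the smallest and largest labels of the eastbound witnesses in that slab;
\item the eastmost slab of that level that contains a westbound witness of the subtree, with the smallest and largest labels of the westbound witnesses in that slab.
\end{itemize}
A table is computed from the tables of the children in $O(\log n)$ time. Every wavefront in our algorithm has $O(N)$ pieces (Section~\ref{sec:time}), so each tree operation takes $O(\log^2N)$ time.

\begin{lemma}\label{lem:basic}
Each of the following operations takes $O(\log^2N)$ time and creates $O(1)$ pieces and bad breakpoints.
\begin{description}
\item[Cut.] Divide a wavefront at a point of its segment.
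\item[Extend.] Given a wavefront $f$ on a subsegment of $e$, compute $\hat f$ on $e$.
\item[Merge.] Given wavefronts $f$ and $f'$ on $e$ that face the same way, with $f-f'$ monotone, compute $\min\{f,f'\}$.
\end{description}
\end{lemma}
\begin{proof}
A cut is a split of the tree. An extension adds at most one flat piece at each end, since $f$ is $1$-Lipschitz. For a merge, note that a wavefront can be evaluated at a point in $O(\log N)$ time. Binary searches over the breakpoints of $f$ and then of $f'$ find where $f-f'$ changes sign. We cut both wavefronts there and concatenate the two lower parts. In each operation we fuse adjacent pieces that describe the same function, and recompute the leaves within two positions of a change. For every other inner piece $b$, neither $C_b$ nor the three sites have changed.
\end{proof}

\section{The wavefront propagation procedure}\label{sec:prop}

In this section $e$ is a side of a trapezoid $\Delta$, and $f$ is a nonempty wavefront on $e$ facing into $\Delta$. Let $B$ be the chain formed by the other sides of $\Delta$, directed from the left end of $e$ to its right end. We prove the following lemma.

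\begin{lemma}\label{lem:prop}
Suppose that $f$ has $m$ pieces and $\beta$ bad breakpoints. On each side of $\Delta$ other than $e$, the function $\hat f$ is a wavefront that faces out of $\Delta$ and has $O(1)$ bad breakpoints. For some integer $D\ge0$, these wavefronts have at most $m-D+O(\beta)$ pieces in total and can be computed in $O((\beta+D)\log^2N)$ time.
\end{lemma}

\subsection{The procedure and its analysis}\label{sec:steps}

\paragraph{Step 1: finding the suspicious pieces.}
A piece is {\em suspicious} if it is not inner or its witness lies in $\Delta$. We find these pieces by the next lemma, whose proof is deferred to Section~\ref{sec:search}.

\begin{lemma}\label{lem:search}
The suspicious pieces can be reported in $O(\sigma\log^2N)$ time, where $\sigma$ is their number.
\end{lemma}

\paragraph{Step 2: deleting the redundant pieces.}
We now delete pieces from the list without changing the other leaves. Thus $\psi_b$ always refers to the original interval $I_b$. A piece $b$ with current neighbors $a$ and $c$ is {\em redundant} if $\psi_b\ge\min\{\psi_a,\psi_c\}$ everywhere on $B$, where a missing neighbor counts as $\infty$. This can be tested in $O(1)$ time, and deleting a redundant piece does not change the minimum on $B$.

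A piece $b$ that is not suspicious and still has its original neighbors is not redundant. Indeed, $q_b\notin\Delta$ implies that $C_b$ has a point outside $\Delta$, so $C_b$ meets $B$ by Observation~\ref{obs:star}. It therefore suffices to test the suspicious pieces, and to test the two neighbors of each deleted piece again. We delete redundant pieces, in any order, until none is left. Let $D$ be the number of deletions.

Number the remaining pieces $1,2,\ldots$ in order. Piece $i$ is strictly better than its neighbors at some point $t_i\in B$. The function $\psi_i-\psi_{i+1}$ is nondecreasing on $B$, negative at $t_i$, and positive at $t_{i+1}$. Hence $t_i$ precedes $t_{i+1}$, and the first zero of this function lies strictly between them. These zeros divide $B$ into intervals $J_b$ of positive length, one for each remaining piece $b$, in list order. We have $\hat f=\psi_b$ on $J_b$, and $J_b$ contains all points of $B$ at which $b$ is strictly better than its neighbors.

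For later use, note that a piece attaining $\hat f(t)$ at a point $t\in B$ can be found by binary search. If $\psi_i(t)\le\psi_{i+1}(t)$, then $t$ precedes $t_{i+1}$, so the values at $t$ increase from piece $i+1$ on. Otherwise $t$ follows $t_i$, so they decrease up to piece $i+1$.

\paragraph{Step 3: rebuilding the leaves.}
We first describe the pieces of $\hat f$ on $B$. Let $b$ be a remaining inner piece and let $t\in J_b\setminus\ell$. The function $f(p)+|pt|$ attains its minimum over $e$ at some $p\in I_b$. This point is interior to $e$, and the left derivative there is at least the right derivative. So both derivatives are zero, which means that $t$ lies on the ray of $b$ through $p$. Thus
\begin{equation}\label{eq:straight}
\text{for a remaining inner piece $b$, the rays of $b$ cover $J_b$, and $\hat f=\varphi_b$ on $J_b$.}
\end{equation}
There are $O(\beta)$ other pieces. Each contributes $O(1)$ pieces, whose sites are its own site or the endpoints of its interval. Cutting at the vertices of $\Delta$ adds $O(1)$ more. This gives the bound $m-D+O(\beta)$.

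Let $g\ne e$ be a side of $\Delta$, with supporting line $\ell_g$. The segment from a point of $g$ to its site meets $e$. So either the site is strictly on the same side of $\ell_g$ as $\Delta$, or the segment runs along $\ell_g$ through a common endpoint of $e$ and $g$. The second case produces at most one flat piece, next to that endpoint. In the interior of $g$, the function $\hat f$ is a minimum of smooth functions, so its left derivative is at least its right derivative. Hence $\hat f$ is a wavefront on $g$ with $O(1)$ bad breakpoints.

Call a piece of $f$ {\em special} if it is not inner, or it was deleted, or its interval $J_b$ contains a vertex of $\Delta$. Pieces of the last kind are found by binary search. A piece is {\em touched} if it is within two positions of a special piece in the original list. There are $O(\beta+D)$ touched pieces. We split the tree at the vertices of $\Delta$ and replace the remaining touched pieces by the pieces they contribute. We fuse equal neighbors and compute the new leaves from scratch. The leaves of untouched pieces are kept, which the next lemma justifies.

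\begin{lemma}\label{lem:keep}
An untouched piece $b$ is not suspicious. It becomes an inner piece on a side $g$ of $\Delta$, with the same site and the same neighboring sites, and $q_b$ is a witness of that piece.
\end{lemma}
\begin{proof}
Let $a$ and $c$ be the neighbors of $b$. The five pieces centered at $b$ are inner and remain in the list, and their intervals lie in the interior of one side $g$. Consecutive ones have different sites. By~\eqref{eq:straight}, $J_a$, $J_b$, and $J_c$ are therefore curved pieces on $g$ with unchanged sites. The left and right ends $t_1$ and $t_2$ of $J_b$ are good breakpoints.

We show that $q=q_b$ is not in $\Delta$. This is clear if $q$ is outside the box, so assume $(\ast)$. Let $\rho$, $\rho_1$, and $\rho_2$ be the rays of $b$ through $q$, $t_1$, and $t_2$. They span an angle less than $\pi$, and $\rho_1$ is strictly to the left of $\rho_2$. So $\rho$ is strictly to the right of $\rho_1$ or strictly to the left of $\rho_2$. By symmetry, assume the former.

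Since $t_1$ is good, $u_a$ is on or to the left of the line of $\rho_1$. Hence $\overline{u_aq}$ meets that line at a point $y\ne q$. By $(\ast)$, the segment $\overline{u_aq}$ is on or to the left of the line of $\rho$, so $y$ lies on the ray $\rho_1$ itself. Condition $(\ast)$ also gives
\[
\varphi_a(y)=\varphi_a(q)-|yq|\le\varphi_b(q)-|yq|\le\varphi_b(y).
\]
Suppose that $y\in\overline{u_bt_1}$. Then
\[
\varphi_b(t_1)=\varphi_a(t_1)\le\varphi_a(y)+|yt_1|\le\varphi_b(y)+|yt_1|=\varphi_b(t_1),
\]
so all inequalities in the two displays are equalities. The first display gives $y\in\overline{u_bq}$, and thus $y=u_b$. The second gives $u_b\in\overline{u_at_1}$. As $u_b\in\overline{u_aq}$ and $u_a\ne u_b$, we get $\rho=\rho_1$, a contradiction. Therefore $y$ lies beyond $t_1$, in front of $\ell_g$. Since $u_a$ is behind $\ell_g$ and $y\in\overline{u_aq}$, the point $q$ is also in front of $\ell_g$. So $q\notin\Delta$.

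Let $\psi'$ and $C_b'$ refer to the new wavefront on $g$. We have $\psi_a'\ge\psi_a$, because $\psi_a'$ is the transform of the $1$-Lipschitz function $\psi_a$ restricted to $J_a$. Likewise $\psi_c'\ge\psi_c$. Take any $y\in C_b\setminus\Delta$. By Observation~\ref{obs:star}, its ray leaves $\Delta$ at a point of $C_b\cap B\subseteq J_b$. Hence $y$ is in front of $\ell_g$, and
\[
\psi_b'(y)=\varphi_b(y)=\psi_b(y)<\min\{\psi_a'(y),\psi_c'(y)\}.
\]
Thus $C_b\setminus\Delta\subseteq C_b'$, and $q$ is in the closure of $C_b'$. It lies on a ray through $J_b$ and outside $\Delta$, so it is in front of $\ell_g$. The rest of the definition of a witness does not depend on the line.
\end{proof}

By Lemma~\ref{lem:keep}, every suspicious piece is touched, so $\sigma=O(\beta+D)$. All three steps therefore take $O((\beta+D)\log^2N)$ time. This proves Lemma~\ref{lem:prop}, given Lemma~\ref{lem:search}.

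\subsection{Proving Lemma~\ref{lem:search}}\label{sec:search}

For an inner piece $b$, let $z_b\in B$ be the point where its ray through $q_b$ leaves $\Delta$. We search the tree from the root. A leaf is checked directly. At an internal node we apply a test, and we visit the children only if the test fails. Let $b'$ and $b''$ be the first and last pieces of the node. The node {\em passes} if the following four conditions hold.
\begin{enumerate}
\item All its pieces are inner.
\item The points $z_{b'}$ and $z_{b''}$ lie on a common side of $\Delta$, and $z_{b'}$ does not follow $z_{b''}$ on $B$. Let $Q$ be the convex hull of $p_{b'},z_{b'},z_{b''},p_{b''}$.
\item If the node has an eastbound witness, let $S$ be the member of the slab partition of $\Delta$ that contains the westmost one. Then one of the following holds:
\begin{enumerate}
\item $S$ is the east outer halfplane;
\item $Q$ lies entirely west of $S$;
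\item no point of $Q$ lies east of $S$, and the labels of the node's eastbound witnesses in $S$ are all larger than $\lambda(\Delta)$ or all smaller than $\lambda(\Delta)$.
\end{enumerate}
\item The same holds for the westbound witnesses, with east and west exchanged.
\end{enumerate}
An eastbound witness $q_b$ is not west of $p_b\in e$, so $S$ in Condition~3 is never the west outer halfplane. If $S$ is a slab, it is the one recorded in the table for its level. The test thus takes $O(1)$ time.

\paragraph{A node that passes has no suspicious piece.}
An eastbound witness in $Q$ would have label $\lambda(\Delta)$. It would lie in a slab of the partition that meets $Q$ and is equal to $S$ or east of $S$. Each of (a), (b), and (c) excludes this. Westbound witnesses are symmetric, so $Q$ contains no witness of the node.

In particular, the witness segments of $b'$ and $b''$ continue beyond $z_{b'}$ and $z_{b''}$. If the node has other pieces, then $\overline{p_{b'}p_{b''}}$ is a side of $Q$, and all their witness segments start on it. By Lemma~\ref{lem:order} with $K=Q$, the witness segments leave $Q$ in list order. So all of them leave through $\overline{z_{b'}z_{b''}}$, which is part of a side of $\Delta$. Hence no witness of the node is in $\Delta$.

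\paragraph{Few nodes fail.}
The {\em type} of a piece $b$ that is not suspicious consists of the members of the slab partition that contain $p_b$ and $z_b$, and the side of $\Delta$ that contains $z_b$. Here each vertex of $\Delta$ is assigned to one of its sides. The suspicious pieces divide the other pieces into $O(\sigma)$ blocks of consecutive pieces. Within a block, the points $p_b$ are in order on $e$, and by Lemma~\ref{lem:order} with $K=\Delta$ the points $z_b$ are in order on $B$. So the type changes $O(\log n)$ times in each block.

We claim that a node passes if its pieces lie in one block and have one type. Conditions~1 and~2 are clear. Let $S'$ be the member of the slab partition that contains the points $z_b$. If some witness $q_b$ is eastbound, then $p_b$ is not east of $z_b$, so no point of $Q$ is east of $S'$. Every eastbound witness lies beyond its point $z_b$, and thus in $S'$ or east of it. If $S\ne S'$, then (b) holds. If $S=S'$ is the east outer halfplane, then (a) holds. Otherwise the eastbound witnesses in $S$ are within the $x$-range of $\Delta$ but outside $\Delta$. Their rays leave $\Delta$ through the same side, so they are all above $\Delta$ or all below it, and (c) holds. Condition~4 is symmetric, and the claim follows.

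Thus a failing node is an ancestor of a suspicious piece or of a piece at which the type changes. There are $O(\sigma\log n)$ such pieces, each with $O(\log N)$ ancestors. This proves Lemma~\ref{lem:search}.

\section{The main algorithm}\label{sec:main}

\subsection{Processing the floors}

For each {\em floor} $j=0,\ldots,k$, each trapezoid $\Delta$, and each side $e$ of $\Delta$, we define two wavefronts on $e$. The wavefront $\Win_j(\Delta,e)$ faces into $\Delta$, and $\Wout_j(\Delta,e)$ faces out. Wavefronts on negative floors are empty.
\begin{description}
\item[Rule 1.] $\Wout_j(\Delta,g)$ is the minimum on $g$ of the transforms of $\Win_j(\Delta,e)$ over the sides $e\ne g$.
\item[Rule 2.] $\Win_j(\Delta,e)$ is a minimum with one term for each door $\delta\subseteq e$. Let $\Delta'$ be the trapezoid across $\delta$, and let $e'$ be its side containing $\delta$. The term is the transform of the restriction of $\Wout_{j'}(\Delta',e')$ to $\delta$. Here $j'=j-\cost(P)$ if $\Delta'$ is free and $\Delta$ lies in an obstacle $P$, and $j'=j$ otherwise. If $\Delta$ is free and $e$ is a vertical side containing a point $v\in V$, then the minimum also includes the {\em source term} $p\mapsto d_j(v)+|vp|$.
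\end{description}
Rule~1 is evaluated by Lemma~\ref{lem:prop} and merges, taking the sides in order around $\Delta$. Rule~2 is evaluated by cuts, extensions, and merges, taking the doors and the point $v$ in order along $e$. Observation~\ref{obs:monge} gives the monotonicity that each merge needs.

A {\em run} evaluates the rules on one floor, either for all free trapezoids or for all other trapezoids. Its {\em input} consists of the wavefronts that enter these trapezoids through obstacle edges. The run first computes and propagates $\Win$ on all top and bottom sides. It then handles the west sides in a sweep from west to east, and the east sides in a sweep from east to west. This order is valid because $\Wout$ on a side does not depend on $\Win$ on the same side. Finally it computes $\Wout$ on the top and bottom sides. Its {\em output} consists of the wavefronts $\Wout$ on obstacle edges and on the box.

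For $j=0,1,\ldots,k$, the algorithm does the following.
\begin{enumerate}
\item Perform the run for the trapezoids inside obstacles. Its input comes from lower floors.
\item Perform a {\em trial run} for the free trapezoids, leaving out the source terms. For $v\in V\setminus\{s\}$, let $\omega_j(v)$ be the smallest value at $v$ of the wavefronts $\Wout_j$ of this run on vertical sides containing $v$. Let $\omega_j(s)=0$.
\item Apply Lemma~\ref{lem:hs} to the weights $\omega_j$ to obtain $d_j(v)$ for all $v\in V$.
\item Discard the trial run and perform the {\em real run} for the free trapezoids, with the source terms. Its input is still available because the trees are persistent.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The algorithm computes $d_j(v)$ correctly for all $v\in V$ and $j\le k$. If $t$ is interior to a trapezoid $\Delta$ and its $x$-coordinate differs from those of $V$, then $d_j(t)$ is the minimum at $t$ of the transforms of $\Win_j(\Delta,e)$ over the sides $e$ of $\Delta$.
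\end{lemma}
\begin{proof}
We argue by induction on $j$, assuming that the source terms used so far are correct.

Every finite value of a wavefront of $\Delta$ on floor $j$ is the length of a path from $s$ of cost at most $j$. This holds even if the obstacle containing $\Delta$, if any, is counted as violated. Indeed, the rules only append segments inside $\Delta$, and Rule~2 pays for an obstacle on entry. The path can be chosen to end with the segment from the site of the piece, since a site is retained only along straight rays. It follows that none of the computed values is too small.

For the other direction, let $u\in V$, and let $t$ be another point of $V$ or a point as in the statement. Suppose that $i=j-\cost(\overline{ut})\ge0$. We claim that floor $j$ gives $t$ a value of at most $d_i(u)+|ut|$. By symmetry, let $t$ be east of $u$. Push $\overline{ut}$ slightly off the door endpoints and off the obstacles that it only touches, and bend it near its ends. This gives a polygonal path from $u$ to $t$, arbitrarily close to $\overline{ut}$ in position and length, with the following properties.
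\begin{itemize}
\item Its $x$-coordinate strictly increases, and it crosses doors transversally at interior points.
\item It starts on the west side of a free trapezoid. If $t\in V$, it ends on the east side of one.
\item It enters exactly the obstacles violated by $\overline{ut}$, each once.
\end{itemize}
This path never enters and leaves a trapezoid through the same side. For vertical sides this follows from monotonicity. For the other sides it holds because no obstacle is entered twice, and the ends of a chord through the interior of an obstacle are not on a common edge. Applying the two rules along the path proves the claim. The only source term used is that of $u$ on floor $i$. So if $i<j$ and $t\in V$, then the trial run already gives $\omega_j(t)\le d_i(u)+|ut|$.

Now take a path attaining $d_j(v)$. If its cost is zero, its length is $\omega_j(s)+d(s,v)$. Otherwise let $\overline{uu'}$ be its last edge of positive cost, and let $i=j-\cost(\overline{uu'})$. By Observation~\ref{obs:shape}, the part before $u$ has cost at most $i$. The part after $u'$ lies in $\calF$. Hence
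\[
d_j(v)\ge d_i(u)+|uu'|+d(u',v)\ge\omega_j(u')+d(u',v),
\]
and Lemma~\ref{lem:hs} returns $d_j(v)$. The second statement follows by applying the claim to the last edge of a path attaining $d_j(t)$.
\end{proof}

\subsection{Time analysis}\label{sec:time}

\begin{lemma}\label{lem:time}
The algorithm performs $O(N)$ tree operations and runs in $O(N\log^2N)$ time.
\end{lemma}
\begin{proof}
A run performs $O(n)$ cuts, extensions, merges, and propagations. Each $\Wout$ has $O(1)$ bad breakpoints, so $\Win$ on a side with $r$ doors has $O(r)$ of them. The values $\beta$ in Lemma~\ref{lem:prop} therefore sum to $O(n)$ over a run, and the run creates $O(n)$ pieces. In particular, no wavefront ever has more than $O(N)$ pieces. The calls to Lemma~\ref{lem:hs} take $O(N\log n)$ time. It remains to show that the numbers $D$ of deletions sum to $O(N)$.

First ignore the trial runs. Then every wavefront is consumed by at most one operation. So the number of pieces that are {\em lost}, by deletion, merging, or fusion, is at most the number created, which is $O(N)$.

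Now compare the trial run and the real run on floor $j$. Let $m$ be the number of pieces in their common input. Let $m_{\rm trial}$ and $m_{\rm real}$ be the numbers of pieces in their outputs. We claim that
\begin{equation}\label{eq:trial}
m_{\rm real}\le m_{\rm trial}+O(n).
\end{equation}

In the real run, call the input pieces {\em old}. A piece is also old if it arises by trimming an old piece, by fusing old pieces, or by propagating an old inner piece. All other pieces are {\em new}. Each operation increases the number of new pieces by $O(1)$, or by $O(\beta)$ for a propagation. Thus the output has $O(n)$ new pieces.

Each wavefront of the real run is pointwise at most its counterpart in the trial run. On an old piece the two are equal, by induction over the operations. This is immediate for trimming and fusion. For a propagation, let $f$ and $f_{\rm trial}$ be the two wavefronts propagated. At a point $t$ of the resulting old piece, the minimum is attained at a point $p$ of an old piece of $f$. Hence $\hat f(t)=f_{\rm trial}(p)+|pt|\ge\hat f_{\rm trial}(t)$.

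Breakpoints are determined by the function alone. So a breakpoint between two old pieces of the real output is also a breakpoint of the trial output. Only $O(n)$ breakpoints of the real output are not of this kind, which proves~\eqref{eq:trial}.

The trial run makes at most $m+O(n)-m_{\rm trial}$ deletions. By~\eqref{eq:trial} this is at most $m-m_{\rm real}+O(n)$, and $m-m_{\rm real}$ is at most the number of pieces lost in the real run. The sum over all floors is $O(N)$.
\end{proof}

\subsection{Answering queries}\label{sec:query}

We answer a query at $t$ by working with $t'=t+\xi\theta_1+\xi^2\theta_2$. Here $\xi>0$ is infinitesimal, and $\theta_1,\theta_2$ are independent directions pointing into a trapezoid $\Delta$ that contains $t$. The point $t'$ is interior to $\Delta$ and avoids any fixed finite set of lines. Comparisons involving $t'$ still take $O(1)$ time. If $\Delta$ is free, then $d_j$ is $1$-Lipschitz on $\Delta$, so $d_j(t)$ is the limit of $d_j(t')$ as $\xi\to0$.

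\paragraph{Distance queries.}
By Lemma~\ref{lem:correct}, it suffices to evaluate $\hat f(t')$ for each $f=\Win_j(\Delta,e)$. We prepare for this by choosing the order of the deletions in Step~2 of Section~\ref{sec:steps}.

Let $\Delta_\eta$ be the part of $\Delta$ of height at most $\eta$, and let $B_\eta$ be the chain of its sides other than $e$. Define redundancy on $B_\eta$ in the same way as on $B$. If $b$ is redundant on $B_\eta$, then it is redundant for every larger height. Indeed, an optimal segment from $I_b$ to a point $y\in\Delta\setminus\Delta_\eta$ crosses $B_\eta$, and a neighbor that is at least as good at the crossing is at least as good at $y$. The {\em threshold} of a redundant piece is the infimum of the heights at which it is redundant. It can be computed in $O(1)$ time.

Using a priority queue, we always delete a redundant piece of smallest threshold. We keep every version of the tree, together with the largest threshold of a deletion so far. Let $\eta$ be the height of $t'$, so that $t'\in B_\eta$. By binary search we find the version just before the first deletion with threshold larger than $\eta$, or the final version if there is no such deletion. The earlier deletions did not change the minimum on $B_\eta$, and no piece of this version is redundant on $B_\eta$. So the binary search described in Step~2 applies to $B_\eta$, and it finds $\hat f(t')$ in $O(\log N)$ time.

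\paragraph{Reporting the path.}
The search yields a point $u$ and a weight $w$ with $d_j(t')=w+|ut'|$, where $u$ is the site of a piece or an endpoint of its interval. As shown in the proof of Lemma~\ref{lem:correct}, some path attaining $d_j(t')$ ends with $\overline{ut'}$. We have $u\in V$, since otherwise Observation~\ref{obs:shape} would put $t'$ on a line through $u$ and a point of $V$. Find by binary search the smallest $i$ with $d_i(u)\le w$. By Observation~\ref{obs:shape}, $i+\cost(\overline{ut'})\le j$. Every obstacle violated by $\overline{ut}$ is violated by $\overline{ut'}$, so $i+\cost(\overline{ut})\le j$ as well.

For $t\in\calF\setminus\{s\}$, we do this in each of the $O(1)$ trapezoids containing $t$, free or not. Among the finite answers with $u\ne t$, we take one that minimizes $w+|ut|$. This minimum is $d_j(t)$. To see this, take a trapezoid that contains a final portion of a path attaining $d_j(t)$, choosing a free one if the portion lies in $\calF$. A shortcut inside this trapezoid gives $d_j(t')<d_j(t)+|tt'|$. Its answer therefore has $u\ne t$ and $w+|ut|\le d_j(t)$.

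Hence a path attaining $d_i(u)$, followed by $\overline{ut}$, attains $d_j(t)$. We precompute the pair $(u,i)$ for every $t\in V\setminus\{s\}$ and every $j\le k$ in $O(N\log N)$ time. After the first step of a query, the path is reported by following these pairs.

\subsection{Putting it all together}

\begin{theorem}\label{thm:main}
Let $\calP$ be a set of pairwise disjoint convex polygons with $n$ vertices in total and with positive integer costs. Let $s$ be a source point and let $k\ge1$ be an integer. In $O(kn\log^2(kn))$ time and $O(kn\log(kn))$ space, one can build a data structure with the following property. Given $t\in\calF$ and $0\le j\le k$, it returns the length of a shortest $s$-$t$ path of cost at most $j$ in $O(\log(kn))$ time, and it reports such a path in $O(1)$ additional time per edge.
\end{theorem}
\begin{proof}
Correctness and the time bounds follow from Lemmas~\ref{lem:correct} and~\ref{lem:time} and Section~\ref{sec:query}. The $O(N)$ tree operations create $O(N\log N)$ nodes. Queries do not use the tables, so a table is needed only while its node belongs to a tree that awaits a further operation. Such trees have $O(N)$ nodes at any time, and we release the other tables by reference counting. The space is thus $O(N\log N)$.
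\end{proof}

With unit costs we may assume that $k\le h\le n$, which gives the bound in the title.

\begin{corollary}
A shortest path that violates at most $k\ge1$ of a set of pairwise disjoint convex polygons with $n$ vertices can be computed in $O(kn\log^2n)$ time and $O(kn\log n)$ space. Within the same bounds, a source can be preprocessed so that distance queries for any target and any number $j\le k$ of violations take $O(\log n)$ time.
\end{corollary}

Real costs are handled by the usual rounding.

\begin{corollary}
Suppose that the $h$ obstacles have positive real costs, and let $C>0$ and $0<\epsilon<1$. In $O(\frac{nh}{\epsilon}\log^2\frac{n}{\epsilon})$ time one can compute an $s$-$t$ path of cost at most $(1+\epsilon)C$ that is no longer than any $s$-$t$ path of cost at most $C$.
\end{corollary}
\begin{proof}
Give each obstacle $P$ the integer cost $\lfloor h\cdot\cost(P)/(\epsilon C)\rfloor+1$, and apply Theorem~\ref{thm:main} with $k=\lfloor h/\epsilon\rfloor+h$. A path of real cost at most $C$ has integer cost at most $k$. A path of integer cost at most $k$ has real cost at most $k\epsilon C/h\le(1+\epsilon)C$.
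\end{proof}

Since $\log\frac n\epsilon=O(\frac1\epsilon\log n)$, this running time is never asymptotically larger than that of~\cite{AKSS}, and the factor $1+\epsilon$ in the length is removed.

\begin{thebibliography}{99}\small

\bibitem{AKSS} P.~K. Agarwal, N.~Kumar, S.~Sintos, and S.~Suri. Computing shortest paths in the plane with removable obstacles. In {\em Proc. 16th SWAT}, pages 5:1--5:15, 2018.

\bibitem{Chan} T.~M. Chan. Triangulating a polygon with holes in optimal (deterministic) time. arXiv:2603.21617, 2026.

\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. {\em Journal of Computer and System Sciences}, 38:86--124, 1989.

\bibitem{EL} E.~Eiben and D.~Lokshtanov. Removing connected obstacles in the plane is FPT. In {\em Proc. 36th SoCG}, pages 39:1--39:14, 2020.

\bibitem{EB} S.~Eriksson-Bique, J.~Hershberger, V.~Polishchuk, B.~Speckmann, S.~Suri, T.~Talvitie, K.~Verbeek, and H.~Y{\i}ld{\i}z. Geometric $k$ shortest paths. In {\em Proc. 26th SODA}, 2015.

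\bibitem{GY} L.~J. Guibas and F.~F. Yao. On translating a set of rectangles. In {\em Proc. 12th STOC}, pages 154--160, 1980.

\bibitem{HKS} J.~Hershberger, N.~Kumar, and S.~Suri. Shortest paths in the plane with obstacle violations. In {\em Proc. 25th ESA}, pages 49:1--49:14, 2017.

\bibitem{HS} J.~Hershberger and S.~Suri. An optimal algorithm for Euclidean shortest paths in the plane. {\em SIAM Journal on Computing}, 28:2215--2256, 1999.

\bibitem{HSY} J.~Hershberger, S.~Suri, and H.~Y{\i}ld{\i}z. A near-optimal algorithm for shortest paths among curved obstacles in the plane. In {\em Proc. 29th SoCG}, 2013.

\bibitem{Kirk} D.~Kirkpatrick. Optimal search in planar subdivisions. {\em SIAM Journal on Computing}, 12:28--35, 1983.

\bibitem{MNPRS} A.~Maheshwari, S.~C. Nandy, D.~Pattanayak, S.~Roy, and M.~Smid. Geometric path problems with violations. {\em Algorithmica}, 80, 2018.

\bibitem{Wang} H.~Wang. A new algorithm for Euclidean shortest paths in the plane. In {\em Proc. 53rd STOC}, 2021. arXiv:2102.12589.

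\end{thebibliography}

\end{document}
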